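\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Kernel spaces of $\mathrm{SU}(2)$-TQFT and cabled Burau representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sphere with $n$ points colored by $N$, and the natural map from the skein module of the ball to the $\mathrm{SU}(2)$-TQFT at a primitive $2Nn$-th root of unity. Santharoubane proved that the kernel of this map is, as a projective representation of the mapping class group, an eigenspace in the cohomology of a cyclic branched cover of the sphere. We give a short proof, which is the same for all $n$ and $N$. Capping two adjacent strands sends the uncolored kernel to a line, and the resulting scalars are the coordinates of a Burau representation. The sphere relation shows that these coordinates give an isomorphism, and the colored case follows by cabling.
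\end{abstract}

\section{Introduction}

We fix integers $n\geq 4$ and $N\geq 1$ with $Nn=2r$ even, and a primitive $4r$-th root of unity $A$. Let $S_A(B^3,(N)_n)$ be the Kauffman bracket skein module of the $3$-ball with $n$ banded boundary points of color $N$. It carries a projective action $\rho$ of the mapping class group $\mathrm{M}(0,n)$ of the $n$-punctured sphere, and a sesquilinear form given by gluing two balls and taking the bracket.

\begin{definition}
The \emph{kernel space} $\mathrm{K}_r(B^3,(N)_n)$ is the left kernel of this form.
\end{definition}

The quotient by the kernel space is the quantum representation of \cite{BHMV}. The kernel space itself turns out to be classical. For a root of unity $s\neq1$ with $s^n=1$, let $\mathrm{H}^1(X)_s$ be the $s$-eigenspace of the deck transformation in the cohomology of a cyclic cover $X$ of the sphere branched over the $n$ points, as in McMullen \cite{mc}. Our purpose is to give a simple proof of the main theorem of \cite{San}, where $n$ is taken to be even.

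\begin{theorem}[Santharoubane]\label{main}
Put $q=A^{4N}$. There is an isomorphism of projective representations of $\mathrm{M}(0,n)$
$$\mathrm{K}_r(B^3,(N)_n)\;\simeq\;\mathrm{H}^1(X)_{q^{-1}}.$$
\end{theorem}

Some comments on earlier work are in order. For $n=4$ and $N=1$ the theorem goes back to Andersen, Masbaum and Ueno \cite{AMU}, and related homological descriptions at $A^4=-1$ are due to Kasahara \cite{Kas} and to Egsgaard and J{\o}rgensen \cite{EJ}. In \cite{San} the theorem is combined with a limit argument to establish new cases of the AMU conjecture. The proof given there, which is the only one we know for general $N$, first finds the dimension of the kernel space from the TQFT of the torus. It then computes in explicit bases, by one method for $n\geq6$ and by another for $n=4$.

We proceed differently. Replace each colored point by $N$ uncolored ones, and let $x$ lie in the kernel space for these $2r$ points. A cap on the points $p$ and $p+1$ sends $x$ to the kernel space for $2r-2$ points, which is a line. Thus $x$ determines $2r-1$ numbers. After rescaling, we read them as the successive differences of a vector $y\in\C^{2r}$, defined up to an additive constant. A crossing then acts on two adjacent entries of $y$ by the Burau rule
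$$(a,b)\longmapsto (b,\;b+t(a-b)),\qquad t=A^{-4}.$$
The colored kernel space corresponds to the vectors which are constant on blocks of length $N$. Crossing two blocks gives the same rule, with $t^N=q^{-1}$ in place of $t$.

Two of these ingredients have close precedents. The case $N=1$ can in essence be assembled from the description of the radicals of Temperley--Lieb cell modules by Graham and Lehrer \cite{GL} (see also \cite{RSA}), together with the fact that the Burau representation is such a cell module \cite{Jones}. The passage from $t$ to $t^N$ under cabling appears in the work of Blanchet and Marin \cite{BM}. We prove directly what we need of both. Beyond the definitions, we quote only the basic properties of Jones--Wenzl idempotents and, as in \cite{San}, McMullen's description of $\mathrm{H}^1(X)_s$.

Section \ref{skein} contains three short lemmas on skein modules. Section \ref{burau} introduces the Burau model and identifies it with McMullen's representation. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{comparison} compares the argument with that of \cite{San}.

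\section{Skein modules and the kernel space}\label{skein}

\subsection{Review of the skein calculus}

We refer to \cite{KL} for this material. Put $\delta=-A^2-A^{-2}$. The skein module $W_m$ of the ball with $2m$ uncolored points has a basis consisting of the crossingless matchings of $2m$ points on a line, drawn below the line. For $1\leq p<2m$, let $\cap_p:W_m\to W_{m-1}$ join the points $p$ and $p+1$, and let $\cup_p:W_{m-1}\to W_m$ insert a small arc in these two positions. We have
\begin{equation}\label{zigzag}
\cap_p\cup_p=\delta,\qquad \cap_{p\pm1}\cup_p=\mathrm{Id},
\end{equation}
and for $|k-p|>1$ the map $\cap_k\cup_p$ is a cap followed by a cup. Put $e_p=\cup_p\cap_p$. The generator $\sigma_p$ of the braid group $B_{2m}$ acts by the crossing $G_p=A+A^{-1}e_p$.

The form on $W_m$ satisfies $\langle x,\cup_px'\rangle=\langle\cap_px,x'\rangle$. Let $R_m$ be its left kernel. Then $R_0=0$. Every nonempty matching has an arc joining two adjacent points, so for $m\geq1$
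\begin{equation}\label{recursion}
x\in R_m\iff \cap_px\in R_{m-1}\ \text{ for all } p.
\end{equation}

For $1\leq m\leq r-1$, the Temperley--Lieb algebra $TL_m$ contains the Jones--Wenzl idempotent $f_m$. It has the following properties:
\begin{itemize}
\item $f_m-1$ is a linear combination of nonempty products of $e_1,\dots,e_{m-1}$;
\item $f_m$ is killed by capping two adjacent upper endpoints or two adjacent lower endpoints, so that $e_pf_m=f_me_p=0$;
\item the closure of $f_m$ has bracket $\Delta_m=(-1)^m(A^{2m+2}-A^{-2m-2})/(A^2-A^{-2})$.
\end{itemize}
In this range, $\Delta_m$ vanishes exactly when $m=r-1$.

\subsection{The first nonzero kernel}

\begin{lemma}\label{line}
The space $R_{r-1}$ is spanned by a nonzero vector $f$, and $\cap_pf=0$ for all $p$.
\end{lemma}

\begin{proof}
Identify $TL_m$ with $W_m$ by bending the lower endpoints up to the right. Suppose that $1\leq m\leq r-1$ and $R_{m-1}=0$. By (\ref{recursion}), any $x\in R_m$ is killed by all caps, hence by $e_1,\dots,e_{m-1}$. Therefore $x=f_mx=cf_m$, where $c$ is the coefficient of the identity diagram in $x$.

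Every diagram other than the identity has an arc joining two adjacent upper endpoints, so it pairs to zero with $f_m$. The identity pairs with $f_m$ to give $\Delta_m$. Hence $f_m\in R_m$ if and only if $m=r-1$. By induction from $R_0=0$, we get $R_m=0$ for $m\leq r-2$ and $R_{r-1}=\C f_{r-1}$. The last assertion follows from (\ref{recursion}).
\end{proof}

\subsection{The action of the mapping class group}\label{action}

On $W_r$ we use the normalized crossings, and we fix the Burau parameter:
$$g_p=A^{-1}G_p=1+A^{-2}e_p,\qquad t=A^{-4}.$$
Since $r\geq2$, we have $t\neq1$. The next lemma is the usual relation of the sphere braid group, with its framing factor.

\begin{lemma}\label{sphere}
On $W_r$ we have $g_1g_2\cdots g_{2r-1}\,g_{2r-1}\cdots g_2g_1=t\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the cyclic rotation of matchings that moves the first endpoint to the last position. Applied to a matching $D$, the braid $G_{2r-1}\cdots G_1$ drags the first endpoint to the far right, in front of all the other endpoints. The two crossings with each other arc of $D$ cancel by a Reidemeister II move, innermost arcs first. The crossing of the dragged arc with itself is then a curl, which contributes $-A^{-3}$ because $G_p\cup_p=-A^{-3}\cup_p$. Thus $G_{2r-1}\cdots G_1=-A^{-3}\omega$. Exchanging left and right gives $G_1\cdots G_{2r-1}=-A^{-3}\omega^{-1}$. The product in the statement is therefore $A^{-2(2r-1)}A^{-6}=A^{-4}$.
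\end{proof}

Now divide the $2r$ points into $n$ consecutive blocks of length $N$. The points $p$ and $p+1$ lie in the same block exactly when $N\nmid p$. Since $N\leq r/2\leq r-1$, we can form the projector $P$ which places $f_N$ on each block. The colored skein module is
$$S_A(B^3,(N)_n)=PW_r,$$
with the restricted form.

The group $\mathrm{M}(0,n)$ is generated by the half twists $\sigma_1,\dots,\sigma_{n-1}$. Up to a scalar, $\sigma_j$ acts by the braid $\hat\sigma_j\in B_{2r}$ that crosses block $j$ over block $j+1$:
\begin{equation}\label{cable}
\hat\sigma_j=\gamma_{(j-1)N+1}\cdots\gamma_{jN-1}\gamma_{jN},\qquad\text{where}\quad \gamma_p=\sigma_{p+N-1}\cdots\sigma_{p+1}\sigma_p .
\end{equation}
Here the rightmost factor acts first. We write $\hat g_j$ for the same word in the operators $g_p$. In the normalization of \cite{San}, $\rho(\sigma_j)$ is the restriction of $(-A)^{N(N+2)}A^{N^2}\hat g_j$ to $PW_r$.

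\begin{lemma}\label{colored}
$\mathrm{K}_r(B^3,(N)_n)=\{x\in R_r:\ \cap_px=0\text{ whenever }N\nmid p\}$.
\end{lemma}

\begin{proof}
The caps $\cap_p$ with $N\nmid p$ kill $PW_r$, and $P-1$ is a combination of nonempty products of the $e_p$ with $N\nmid p$. Hence $PW_r$ is the common kernel of these caps. For $x'\in W_r$, the vector $Px'-x'$ is a sum of vectors $\cup_px''$ with $N\nmid p$. So $\langle x,Px'\rangle=\langle x,x'\rangle$ for all $x\in PW_r$, and the left kernel of the form on $PW_r$ is $PW_r\cap R_r$.
\end{proof}

\section{Burau representations and cyclic branched covers}\label{burau}

\subsection{The Burau model}

Let $m\geq3$, and let $s\neq1$ satisfy $s^m=1$. In the Burau representation of $B_m$ on $\C^m$ with parameter $s$, the generator $\sigma_p$ changes only the entries in positions $p$ and $p+1$, by
\begin{equation}\label{rule}
(a,b)\longmapsto(b,\;b+s(a-b)).
\end{equation}
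Equivalently, if $(\varepsilon_p)$ is the standard basis,
$$\sigma_py=y+(y_{p+1}-y_p)\,h_p,\qquad h_p=\varepsilon_p-s\,\varepsilon_{p+1}.$$
The vectors $h_1,\dots,h_{m-1}$ form a basis of the kernel of the linear form $\ell_s(y)=\sum_ps^{-p}y_p$. This hyperplane is invariant, and it contains the fixed vector $\one=(1,\dots,1)$. We define
$$H_m(s)=\ker\ell_s/\C\one\ \subset\ \C^m/\C\one .$$
It is a representation of $B_m$ of dimension $m-2$, spanned by the classes of the $h_p$. The following lemma will be applied to both sides of Theorem \ref{main}.

\begin{lemma}\label{coordinates}
Suppose that $B_m$ acts on a vector space $V$ by $\sigma_px=x+\psi_p(x)v_p$, where the vectors $v_p\in V$ and the linear forms $\psi_p\in V^*$, $1\leq p<m$, satisfy
\begin{equation}\label{table}
\psi_{p-1}(v_p)=1,\qquad\psi_p(v_p)=-1-s,\qquad\psi_{p+1}(v_p)=s,\qquad\psi_k(v_p)=0\ \text{ if }|k-p|>1,
\end{equation}
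whenever the indices are in range. Let $\Phi(x)\in\C^m/\C\one$ be the class of the vectors $y$ with $y_{p+1}-y_p=\psi_p(x)$ for all $p$. Then $\Phi(v_p)$ is the class of $h_p$, and $\Phi$ is $B_m$-equivariant.
\end{lemma}

\begin{proof}
The numbers in (\ref{table}) are the successive differences of $h_p$, which gives the first claim. It follows that, modulo $\one$, we have $\Phi(\sigma_px)=y+(y_{p+1}-y_p)h_p=\sigma_py$.
\end{proof}

\subsection{McMullen's representations}

Let $s\neq1$ satisfy $s^n=1$, and let $d$ be its order. Let $X$ be the compact Riemann surface of $w^d=(z-z_1)\cdots(z-z_n)$, with deck transformation $T(z,w)=(z,e^{2\pi i/d}w)$. Lifting braids to $X$ gives a representation $\rho_s$ of $B_n$ on $\mathrm{H}^1(X)_s=\ker(T^*-s)\subset \mathrm{H}^1(X,\C)$, which descends projectively to $\mathrm{M}(0,n)$. We write $\langle\,,\rangle$ for the hermitian intersection form, which is linear in its first argument.

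\begin{theorem}[{\cite[Corollary 3.3 and Theorem 4.1]{mc}}]\label{mcmullen}
The space $\mathrm{H}^1(X)_s$ has dimension $n-2$. It contains vectors $u_1,\dots,u_{n-1}$ with
$$\langle u_j,u_j\rangle=-i(s-\bar s),\qquad\langle u_j,u_{j+1}\rangle=i(1-\bar s),\qquad\langle u_j,u_k\rangle=0\ \text{ if }|j-k|>1,$$
such that
$$\rho_s(\sigma_j)x=x-\frac{i}{1-\bar s}\,\langle x,u_j\rangle\,u_j .$$
\end{theorem}

In \cite{mc} the coefficient is written as $(s+1)/\langle u_j,u_j\rangle$ for $s\neq-1$ and as $i/2$ for $s=-1$. Both equal $i/(1-\bar s)$, because $s-\bar s=(1+s)(1-\bar s)$.

\begin{proposition}\label{cover}
$\mathrm{H}^1(X)_s\simeq H_n(s)$ as representations of $B_n$.
\end{proposition}

\begin{proof}
Put $v_j=s^{-j}u_j$ and $\psi_j(x)=-\dfrac{i\,s^j}{1-\bar s}\langle x,u_j\rangle$. Then $\rho_s(\sigma_j)x=x+\psi_j(x)v_j$, and
$$\psi_{j-1}(v_j)=-\frac{\bar s(1-s)}{1-\bar s}=1,\qquad\psi_j(v_j)=-\frac{s-\bar s}{1-\bar s}=-1-s,\qquad\psi_{j+1}(v_j)=s,$$
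while the other values vanish. By Lemma \ref{coordinates}, $\Phi$ is equivariant and its image contains $H_n(s)$. Since $\mathrm{H}^1(X)_s$ and $H_n(s)$ both have dimension $n-2$, it is an isomorphism onto $H_n(s)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The uncolored kernel space}

Recall that $t=A^{-4}$ satisfies $t\neq1$ and $t^{2r}=1$. Let $f$ be as in Lemma \ref{line}. By (\ref{recursion}), every cap sends $R_r$ into the line $\C f$. So for $1\leq p<2r$ we can define a linear form $\psi_p$ on $R_r$ and a vector $v_p\in W_r$ by
$$\cap_px=A^{2p}\,\psi_p(x)\,f,\qquad v_p=A^{2p-2}\cup_pf .$$

\begin{proposition}\label{uncolored}
The operators $g_p$ preserve $R_r$. The map $\Phi$ with successive differences $\psi_p$ is an isomorphism $R_r\to H_{2r}(t)$ which carries $g_p$ to $\sigma_p$.
\end{proposition}

\begin{proof}
By (\ref{zigzag}) and Lemma \ref{line}, the vector $\cap_k\cup_pf$ equals $f$ if $k=p\pm1$, equals $\delta f$ if $k=p$, and vanishes otherwise. Hence $v_p\in R_r$ by (\ref{recursion}), and
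$$\psi_{p-1}(v_p)=1,\qquad\psi_p(v_p)=A^{-2}\delta=-1-t,\qquad\psi_{p+1}(v_p)=A^{-4}=t,$$
while the other values vanish. Moreover, for $x\in R_r$,
$$g_px=x+A^{-2}\cup_p\cap_px=x+\psi_p(x)v_p .$$
So $R_r$ is invariant, and Lemma \ref{coordinates} applies with $m=2r$ and $s=t$.

Every $g_p$ acts as the identity on $\ker\Phi$, and also on $R_r/\operatorname{span}(v_1,\dots,v_{2r-1})$. By Lemma \ref{sphere}, a product of the $g_p$ acts on both spaces as the scalar $t\neq1$. Both spaces are therefore zero. Thus $\Phi$ is injective, and its image is the span of the classes $\Phi(v_p)=h_p$, which is $H_{2r}(t)$.
\end{proof}

\subsection{Cabling}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $s=t^N=q^{-1}$. Then $s^n=1$, and $s\neq1$ because $0<N<r$. Let $\iota:\C^n\to\C^{2r}$ repeat each entry $N$ times. It preserves $\one$, and
$$\ell_t(\iota z)=(1+t+\dots+t^{N-1})\,\ell_s(z)=\frac{1-s}{1-t}\,\ell_s(z).$$
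So $\iota$ identifies $H_n(s)$ with the space of classes in $H_{2r}(t)$ that are constant on each block.

By Lemma \ref{colored}, the kernel space consists of the $x\in R_r$ with $\psi_p(x)=0$ whenever $N\nmid p$. This condition says that $\Phi(x)$ is constant on each block. By Proposition \ref{uncolored}, we obtain a linear isomorphism
$$\iota^{-1}\Phi:\ \mathrm{K}_r(B^3,(N)_n)\longrightarrow H_n(s).$$

It remains to follow the generators. In the Burau representation with parameter $t$, an entry moving to the right past an entry $b$ leaves $b$ unchanged, and its own difference from $b$ is multiplied by $t$. The braid $\gamma_p$ of (\ref{cable}) therefore sends $(a,b,\dots,b)$, with $N$ entries $b$, to $(b,\dots,b,a')$, where $a'=b+t^N(a-b)$. Hence $\hat\sigma_j$ acts on the blocks $j$ and $j+1$ by
$$(a,\dots,a,\;b,\dots,b)\longmapsto(b,\dots,b,\;a',\dots,a').$$
This is the rule (\ref{rule}) with parameter $s$, so $\hat\sigma_j\iota=\iota\sigma_j$. Thus $\iota^{-1}\Phi$ carries $\hat g_j$ to $\sigma_j$.

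Composing with Proposition \ref{cover}, we get an isomorphism $\mathrm{K}_r(B^3,(N)_n)\to\mathrm{H}^1(X)_{q^{-1}}$ which carries $\hat g_j$ to $\rho_{q^{-1}}(\sigma_j)$ for every $j$. Since $\rho(\sigma_j)$ is a scalar multiple of $\hat g_j$ and the $\sigma_j$ generate $\mathrm{M}(0,n)$, the theorem follows.
\end{proof}

\begin{remark}
The scalar is $(-A)^{N(N+2)}A^{N^2}=(-1)^NA^{2N(N+1)}$, a root of unity. The isomorphism therefore preserves spectral radii, which is what the applications to the AMU conjecture in \cite{San} require.
\end{remark}

\section{Comparison with the proof of \cite{San}}\label{comparison}

In \cite{San} the dimension $n-2$ is computed first, from the TQFT of the torus and the periodicity of Chebyshev polynomials. Here it is a consequence of the isomorphism, and Lemma \ref{sphere} supplies both the upper and the lower bound.

For $n\geq6$, the action is found in \cite{San} by applying half twists and rotations to a colored trivalent graph. That calculation uses a one-dimensional auxiliary kernel space, and our line $R_{r-1}$ is its uncolored counterpart. Since we work before inserting the projectors $f_N$, the only crossing we have to resolve is $G_p=A+A^{-1}e_p$.

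For $n=4$, the half twists act on the kernel space with a single eigenvalue, and one must know that they do not act as scalars. This is shown in \cite{San} by expanding a cabled crossing and by computing a coefficient of $f_{2N-2}$ with the recursion of Frenkel--Khovanov and Morrison. In our proof this is simply the case $s=-1$ of (\ref{rule}), and it needs no separate treatment.

Finally, we never used the parity of $n$, only that $Nn$ is even. The cover $X$ has degree $n/2$ when $n$ is even, as in \cite{San}, and degree $n$ when $n$ is odd.

\end{document}
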